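\documentclass[11pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\cH}{\mathcal H}
\newcommand{\cT}{\mathcal T}

\title{Ryser hypergraphs from covering one edge twice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ryser's Conjecture proposes $r-1$ as an upper bound on the cover number of an intersecting $r$-partite hypergraph. Abu-Khazneh, Bar\'at, Pokrovskiy and Szab\'o showed how to turn a suitably rigid hypergraph attaining this bound into one that attains it with $r+1$ sides.

We give a simpler proof of their theorem, under a weaker hypothesis. We replace one edge by $r$ near-copies with no common vertex, which forces every cover to spend two vertices on it. Their three conditions reduce to one, and this condition is also necessary for the construction to work.
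\end{abstract}

\section{Introduction}

We write $\tau(\cH)$ for the \emph{cover number} of a hypergraph $\cH$, the least size of a vertex set that meets all edges, and $\nu(\cH)$ for the largest number of pairwise disjoint edges. If any two edges meet, then $\cH$ is \emph{intersecting}. In an \emph{$r$-partite $r$-uniform} hypergraph the vertices are divided into \emph{sides} $V_1,\dots,V_r$, and each edge consists of one vertex from every side. We denote the addition and removal of a single element by $X+x$ and $X-x$.

Ryser's Conjecture, recorded by Henderson~\cite{Hen}, is the inequality
\[
\tau(\cH)\le (r-1)\nu(\cH)
\]
for $r$-partite $r$-uniform hypergraphs. It holds for $r=2$ by K\H{o}nig's Theorem and for $r=3$ by a theorem of Aharoni~\cite{Ah}. Tuza~\cite{Tu} proved it for intersecting hypergraphs with $r\le5$. A recent preprint of OpenAI~\cite{OAI} gives intersecting counterexamples whenever $r-1$ is a sufficiently large prime.

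A hypergraph attaining equality is called \emph{$r$-Ryser}. The classical example is the \emph{truncated projective plane} $\cT_{q+1}$, which is what remains of a projective plane of order $q$ after one point and the lines through it are deleted. It is intersecting, has $q+1$ sides and $q^2$ edges, and all its vertices have degree $q$. Further examples were found for $r=7$, $11$ and $13$ in~\cite{AKP,ABW,FHMW}. Abu-Khazneh, Bar\'at, Pokrovskiy and Szab\'o~\cite{ABPS} then obtained a second infinite family, with $r=q+2$. Haxell and Scott~\cite{HS} later reached $r=2q-1$ when $q$ and $q-1$ are both prime powers, using a different construction and the Jamison--Brouwer--Schrijver theorem.

\subsection{Results}

Our purpose is to simplify the proof of the main theorem of~\cite{ABPS}.

\begin{theorem}[{\cite[Theorem 1.2]{ABPS}}]\label{thm:ABPS}
Let $S$ be an edge of an intersecting $r$-partite $r$-uniform hypergraph $\cT$, and assume that
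\begin{enumerate}
\item[(a)] $|E\cap S|=1$ for all $E\in\cT-S$;
\item[(b)] $\tau(\cT-S)=r-1$;
\item[(c)] every cover of $\cT-S$ with $r-1$ vertices is a side.
\end{enumerate}
Then some intersecting hypergraph is $(r+1)$-Ryser.
\end{theorem}

We prove the following stronger statement in Section~\ref{sec:proof}, without using any outside result.

\begin{theorem}\label{thm:main}
Let $r\ge3$, let $S$ be an edge of an intersecting $r$-partite $r$-uniform hypergraph $\cT$, and assume that
\begin{equation}\tag{$*$}
\text{every cover $D$ of $\cT$ with $|D\cap S|\ge2$ has at least $r$ vertices.}
\end{equation}
Then some intersecting hypergraph is $(r+1)$-Ryser.
\end{theorem}

\begin{proof}[Deduction of Theorem~\ref{thm:ABPS}]
A cover of $\cT$ with two vertices in $S$ covers $\cT-S$ and is not a side, so (b) and (c) imply $(*)$. This settles $r\ge3$. For $r\le 2$ the conclusion holds outright: take a single graph edge if $r=1$, and the three edges $a'bc$, $ab'c$, $abc'$ if $r=2$.
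\end{proof}

For projective planes, $(*)$ can be checked without determining the minimum covers.

\begin{corollary}[{\cite[Corollary 1.4]{ABPS}}]\label{cor:planes}
If a projective plane of order $q$ exists, in particular if $q$ is a prime power, then some intersecting hypergraph is $(q+2)$-Ryser.
\end{corollary}

\begin{proof}
Let $S$ be any edge of $\cT_{q+1}$. A set of at most $q$ vertices has degree sum at most $q^2$. If two of them lie in $S$, this sum counts $S$ at least twice, so one of the $q^2$ edges is missed. Thus $(*)$ holds with $r=q+1$.
\end{proof}

\section{One more side}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Write $S=\{s_1,\dots,s_r\}$ with $s_i\in V_i$. Add a new vertex $u_i$ to each side $V_i$, and add a new side $\{v_1,\dots,v_r\}$. Let $\cH$ be the $(r+1)$-partite $(r+1)$-uniform hypergraph whose edges are, for $i=1,\dots,r$,
\[
E+v_i\quad(s_i\in E\in\cT-S)
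\qquad\text{and}\qquad
S_i=S-s_i+u_i+v_i .
\]

This hypergraph is intersecting. Two edges of the first kind meet because $\cT$ is intersecting. The edges $S_i$ and $S_j$ share $s_k$ for any $k\notin\{i,j\}$. Finally, $E+v_i$ meets $S_i$ in $v_i$, and meets every other $S_j$ in $s_i$.

The new side is a cover of size $r$. Let $C$ be any cover of $\cH$, and form $D$ from $C$ by replacing each $u_i$ and $v_i$ with $s_i$. This replacement turns $E+v_i$ into $E$ and $S_i$ into $S$. Every edge of $\cT$ arises in this way, since every edge meets $S$, so $D$ covers $\cT$.

The edges $S_1,\dots,S_r$ have no common vertex. Hence $C$ contains two vertices of their union, and the images of both lie in $S$. If the two images coincide, then $|D|<|C|$, and we add another vertex of $S$ to $D$. Now $|D\cap S|\ge2$ and $|D|\le|C|$, so $(*)$ gives $|C|\ge r$. Therefore $\tau(\cH)=r$.
\end{proof}

\section{Concluding remarks}

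\paragraph{1. Comparison with the original proof.}
The only earlier proof of Theorem~\ref{thm:ABPS} that we know is the one in~\cite[Section 2]{ABPS}, and our construction is derived from it. The edges $E+v_i$, the exchange of $s_i$ for $v_i$, the filling of a short edge with a new vertex, and the replacement of $v_i$ by $s_i$ in a cover all come from that paper.

There one chooses edges $F_i\ni s_i$ such that the sets $F_i-s_i$ pairwise intersect, and takes three families of edges: $E+v_i$, $F_i$ and $F_i-s_i+v_i$. A cover of size $r-1$ is then shown to be one of the $2r$ sets $V_i$ and $V_i-s_i+v_i$. The third family excludes the sets of the first type, and the second family excludes those of the second type. The authors point out that $F_1=\dots=F_r=S$ is an admissible choice. Under (a), our $\cH$ is what results from that choice when the second family is deleted.

What is new here is the reason for the lower bound: it is enough that the edges $S_i$ have no common vertex. With this observation there are no candidate covers to list and exclude. The second family and condition (a) are not needed, and the classification (c) gives way to $(*)$. In the application to planes, the lemma on their small covers \cite[Lemma 1.3]{ABPS} is replaced by the remark that $S$ is counted twice.

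The freedom to vary the $F_i$ has a further use in~\cite{ABPS}, where it produces many non-isomorphic minimal and maximal Ryser hypergraphs. We do not reprove those separate counting results.

\paragraph{2. The exact cover number.}
For any edge $S$ of any intersecting $r$-partite $r$-uniform hypergraph $\cT$ with $r\ge3$, the construction satisfies
\[
\tau(\cH)=\min\{\,|D| : D\text{ covers }\cT\text{ and }|D\cap S|\ge2\,\}.
\]
The inequality $\ge$ was proved in Section~\ref{sec:proof} before $(*)$ was invoked. Conversely, every such $D$ covers $\cH$, because each $S_i$ omits only one vertex of $S$. So $\cH$ is $(r+1)$-Ryser if and only if $(*)$ holds.

Condition $(*)$ is strictly weaker than (a)--(c). It holds for $\cT_3$, by the proof of Corollary~\ref{cor:planes}. On the other hand, $\cT_3-S$ consists of three edges $a'bc$, $ab'c$, $abc'$, and its cover $\{a,b\}$ violates~(c).

\paragraph{3. Planes by counting alone.}
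When $\cT=\cT_{q+1}$, the lower bound on $\tau(\cH)$ also follows from a weighted degree count, with no reference to the covers of $\cT$. Such weights, or fractional matchings, are a standard tool in this subject; see F\"uredi~\cite{Fu}.

Give weight $q$ to each of the $q^2-1$ edges $E+v_i$, and weight $1$ to each of the $q+1$ edges $S_i$. The total weight is $q^3+1$. The edges through $u_i$ weigh $1$, those through $v_i$ weigh $q(q-1)+1$, those through $s_i$ weigh $q(q-1)+q$, and those through any other vertex weigh $q^2$. None of these numbers exceeds $q^2$, so $q$ vertices cannot cover $\cH$.

\begin{thebibliography}{99}

\bibitem{ABPS}
A.~Abu-Khazneh, J.~Bar\'at, A.~Pokrovskiy and T.~Szab\'o,
A family of extremal hypergraphs for Ryser's conjecture,
\emph{J. Combin. Theory Ser. A} 161 (2019), 164--177; arXiv:1605.06361.

\bibitem{AKP}
A.~Abu-Khazneh and A.~Pokrovskiy,
Intersecting extremal constructions in Ryser's Conjecture for $r$-partite hypergraphs,
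arXiv:1409.4938.

\bibitem{Ah}
R.~Aharoni,
Ryser's conjecture for tripartite 3-graphs,
\emph{Combinatorica} 21 (2001), 1--4.

\bibitem{ABW}
R.~Aharoni, J.~Bar\'at and I.~M.~Wanless,
Multipartite hypergraphs achieving equality in Ryser's conjecture,
\emph{Graphs Combin.} 32 (2016), 1--15.

\bibitem{FHMW}
N.~Franceti\'c, S.~Herke, B.~D.~McKay and I.~M.~Wanless,
On Ryser's conjecture for linear intersecting multipartite hypergraphs,
\emph{European J. Combin.} 61 (2017), 91--105.

\bibitem{Fu}
Z.~F\"uredi,
Covering the complete graph by partitions,
\emph{Discrete Math.} 75 (1989), 217--226.

\bibitem{HS}
P.~E.~Haxell and A.~D.~Scott,
A note on intersecting hypergraphs with large cover number,
\emph{Electron. J. Combin.} 24(3) (2017), P3.26.

\bibitem{Hen}
J.~R.~Henderson,
\emph{Permutation decompositions of $(0,1)$-matrices and decomposition transversals},
PhD thesis, California Institute of Technology, 1971.

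\bibitem{OAI}
OpenAI,
Balanced counterexamples to Ryser's conjecture at prime orders,
preprint, September 2026, \texttt{github.com/openai/math}.

\bibitem{Tu}
Zs.~Tuza,
Ryser's conjecture on transversals of $r$-partite hypergraphs,
\emph{Ars Combin.} 16B (1983), 201--209.

\end{thebibliography}

\end{document}
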